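# Two barrels: a short solution of the simultaneous Busemann–Petty and Shephard problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zvavitch proved that in every dimension $n\ge5$ an origin-symmetric convex body of revolution can have smaller central hyperplane sections and smaller hyperplane projections than another such body, and yet have larger volume. We give a short elementary proof, in which one body is a parabolic barrel and the other is a truncated double cone. The same pair works for all subspaces of dimensions $4,\dots,n-1$ at once. We also shorten the proof of Zvavitch's companion theorem for non-symmetric bodies.

## 1. Introduction

We write $|\cdot|$ for volume in the appropriate dimension and $M|E$ for the orthogonal projection of $M$ onto a subspace $E$. The volume of the Euclidean unit ball $B^k$ is $\kappa_k$, and $y_+=\max\{y,0\}$. For convex bodies $K,L\subset\mathbb R^n$, consider the property

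$$
|K\cap\xi^\perp|<|L\cap\xi^\perp|\ \text{ and }\ \big|K|\xi^\perp\big|<\big|L|\xi^\perp\big|\ \text{ for all }\xi\in S^{n-1},\qquad\text{but }\ |K|>|L|. \tag{$*$}
$$

### Known results

For origin-symmetric bodies, the section inequalities alone are compatible with $|K|>|L|$ exactly when $n\ge5$. This is the solution of the Busemann–Petty problem; see [3, Chapter 8] for its history and many contributors. The projection inequalities alone are compatible with $|K|>|L|$ exactly when $n\ge3$. This is the solution of Shephard's problem by Petty [8] and Schneider [10]. The simultaneous problem was settled by Zvavitch [12], whose main theorem is the following.

**Theorem 1.** *For every $n\ge5$ there are origin-symmetric convex bodies of revolution $K,L\subset\mathbb R^n$ satisfying $(*)$.*

He also proved a non-symmetric companion.

**Theorem 2.** *For every $n\ge2$ there are convex bodies of revolution $K,L\subset\mathbb R^n$, both containing the origin in their interiors, that satisfy $(*)$. Here $K$ is a Euclidean ball not centered at the origin, and $L$ has constant brightness and no center of symmetry.*

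To my knowledge, the proofs in [12] are the only previous ones. The proof of Theorem 1 there computes first-variation kernels for sections and projections and tests them on a signed two-point measure, with separate estimates for $n=5$ and $n\ge6$. It then builds a capped near-cylinder, controls a boundary layer of directions for the projection kernel, smooths the measure uniformly in the direction, and integrates the resulting variation.

### What is new

We prove Theorem 1 by comparing a quadratic profile directly with a linear one. The proof rests on three properties of the functions $3(1-x^2)$ and $4(1-x)$ on $[0,1]$.

* They have the same integral. A small adjustment therefore decides the volume comparison.
* They cross exactly once in $(0,1)$. This gives the section inequalities.
* Their mean square slopes are $12$ and $16$. Since $12<16$, this gives the projection inequalities.

The last point is the main simplification. All the non-axial projection inequalities follow, by one application of Jensen's inequality, from a *single* section inequality. No variation of the projection function, boundary-layer estimate, smoothing or case distinction in $n$ is needed. Apart from calculus and Jensen's inequality, we use only Cauchy's projection formula.

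Section 2 contains the whole proof of Theorem 1. Section 3 shows that it gives a stronger statement, about subspaces of lower dimension. Section 4 proves Theorem 2. There we keep Zvavitch's body $L$, but replace his second-order analysis of its sections by an inclusion.

Several ingredients are borrowed. The use of cylinders and nearby bodies in the Busemann–Petty problem goes back to Giannopoulos [4], Papadimitrakis [7] and Gardner [2]. Double cones were used in Shephard's problem by Petty [8]. Moving volume from the equator towards the ends, and exploiting the gap between the exponents $n-2$ and $n-1$, is also the mechanism in [12]. Formulas (1)–(3) below are standard, and versions of them appear there.

## 2. Proof of Theorem 1

Fix $n\ge5$ and put
$$w(s)=(1-s^2)_+^{(n-4)/2}.$$
This function is continuous and nonincreasing on $[0,\infty)$, and $w(s)<w(0)$ for $s>0$.

### Bodies of revolution

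A positive, decreasing, concave $C^1$ function $r$ on $[0,h]$ is the *profile* of the origin-symmetric convex body of revolution
$$M=\{(x,z)\in\mathbb R\times\mathbb R^{n-1}:\ |x|\le h,\ \|z\|\le r(|x|)\}.$$
For $\xi=\pm e_1$, both $M\cap\xi^\perp$ and $M|\xi^\perp$ are balls of radius $r(0)$. By symmetry, the only other normals we need to consider are
$$\xi_t=(t,1,0,\dots,0)/\sqrt{1+t^2},\qquad t\ge0.$$
We have

$$|M|=2\kappa_{n-1}\int_0^h r^{n-1}\,dx, \tag{1}$$

$$|M\cap\xi_t^\perp|=2\kappa_{n-2}\sqrt{1+t^2}\,A_M(t),\qquad A_M(t):=\int_0^h\big(r^2-t^2x^2\big)_+^{(n-2)/2}dx, \tag{2}$$

$$\sqrt{1+t^2}\;\big|M|\xi_t^\perp\big|=\kappa_{n-1}r(h)^{n-1}\,t+\int_0^h r^{n-2}\,\psi\big(t^2(r')^2\big)\,dx, \tag{3}$$

where $\psi(y)=\int_{S^{n-2}}|\omega_1+\sqrt y\,|\,d\omega$.

Formula (1) is Fubini's theorem. For (2), parametrize $\xi_t^\perp=\{z_1=-tx\}$ by $(x,z_2,\dots,z_{n-1})$. The Jacobian is $\sqrt{1+t^2}$, and each nonempty slice with $x$ fixed is an $(n-2)$-ball of squared radius $r^2-t^2x^2$.

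Formula (3) is Cauchy's formula $\big|M|\xi^\perp\big|=\frac12\int_{\partial M}|\langle\nu,\xi\rangle|\,dS$, where $\nu$ is the outer unit normal [3, (A.45)]. The two flat ends give the first term. On the two halves $(\pm x,r(x)\omega)$ of the lateral surface we have $\nu\,dS=(\mp r',\omega)\,r^{n-2}dx\,d\omega$. They contribute equally and give the second term.

**Lemma.** *The function $\psi$ is positive, increasing and concave on $[0,\infty)$.*

*Proof.* Clearly $\psi$ is positive and continuous. Under $d\omega$, the coordinate $\omega_1$ has density $cw$ for a constant $c>0$. Hence, for $q>0$,
$$\frac{d}{dq}\psi(q^2)=c\int_{\mathbb R}\operatorname{sgn}(s+q)\,w(s)\,ds=2c\int_0^q w(s)\,ds .$$
So $\psi'(q^2)=c\int_0^1w(qs)\,ds$, which is positive and nonincreasing in $q$. ∎

### The two bodies

For $0<\delta<\frac1{15}$ and $0<\varepsilon<\frac14$, let $K$ and $L$ have the profiles

$$
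\boxed{\;
\begin{aligned}
r_K(x)&=1+3(1+\delta)\,\varepsilon\,(1-x^2), && 0\le x\le1,\\
r_L(x)&=1+4\varepsilon\,(h-x), && 0\le x\le h:=1+(2n-3)\delta\varepsilon .
\end{aligned}\;}
$$

We fix $\delta$ in Step 2, and then take $\varepsilon$ sufficiently small.

We have $r_K\le2$. Also $3(1+\delta)(1+x)<4$ for $x\le\frac14$, so
$$r_K<r_L\quad\text{on }[0,\tfrac14]. \tag{4}$$
In particular $r_K(0)<r_L(0)$, which settles the normals $\pm e_1$.

### Step 1: volume

By (1),
$$\frac{|K|}{2\kappa_{n-1}}=1+2(n-1)(1+\delta)\varepsilon+O(\varepsilon^2),\qquad
\frac{|L|}{2\kappa_{n-1}}=1+2(n-1)\varepsilon+(2n-3)\delta\varepsilon+O(\varepsilon^2).$$
The difference is $\delta\varepsilon+O(\varepsilon^2)$. Thus, for each fixed $\delta$, we have $|K|>|L|$ when $\varepsilon$ is small.

### Step 2: sections

We show that $A_K(t)<A_L(t)$ for all $t\ge0$. If $t\ge8$, the integrand of $A_K(t)$ vanishes for $x\ge\frac14$, so this follows from (4).

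For $t\in[0,8]$, put $F(\varepsilon,t)=A_L(t)-A_K(t)$, allowing also $\varepsilon=0$. Then $F(0,t)=0$. Since $y\mapsto y_+^{(n-2)/2}$ is $C^1$, Leibniz's rule shows that $\partial_\varepsilon F$ is jointly continuous. Using $4(1-x)-3(1-x^2)=(1-x)(1-3x)$, we get
$$\partial_\varepsilon F(0,t)=U(t)+\delta V(t),$$
where
$$
\begin{aligned}
U(t)&=(n-2)\int_0^1(1-x)(1-3x)\,w(tx)\,dx,\\
V(t)&=(2n-3)(1-t^2)_+^{(n-2)/2}-3(n-2)\int_0^1(1-x^2)\,w(tx)\,dx .
\end{aligned}
$$

Since $\int_0^1(1-x)(1-3x)\,dx=0$, we may write
$$U(t)=(n-2)\int_0^1(1-x)(1-3x)\big[w(tx)-w(t/3)\big]\,dx .$$
The integrand is nonnegative, and for $t>0$ it is positive near $x=0$. Therefore
$$U(0)=0,\qquad U(t)>0\ \text{ for }t>0,\qquad V(0)=(2n-3)-2(n-2)>0 .$$
It follows that $U$ has a positive lower bound on the compact set $\{t\in[0,8]:V(t)\le0\}$. So we can fix $\delta\in(0,\frac1{15})$ such that $U+\delta V>0$ on all of $[0,8]$.

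By continuity and compactness, $\partial_\varepsilon F>0$ on $[0,\varepsilon_0]\times[0,8]$ for some $\varepsilon_0>0$. Hence $F(\varepsilon,t)>0$ for $0<\varepsilon\le\varepsilon_0$ and $t\in[0,8]$.

### Step 3: projections

Since $r_K(1)=r_L(h)=1$, the first term in (3) is the same for both bodies. To compare the second terms, consider the probability measure $d\mu=r_K^{n-2}\,dx/A_K(0)$ on $[0,1]$. Its density tends uniformly to $1$ as $\varepsilon\to0$, so
$$\varepsilon^{-2}\int (r_K')^2\,d\mu=36(1+\delta)^2\int x^2\,d\mu\ \longrightarrow\ 12(1+\delta)^2<16 .$$
Take $\varepsilon$ so small that $\int(r_K')^2d\mu\le16\varepsilon^2$. The Lemma, Jensen's inequality and the inequality $A_K(0)<A_L(0)$ from Step 2 now give, for every $t\ge0$,
$$
\int_0^1 r_K^{n-2}\,\psi\big(t^2(r_K')^2\big)\,dx
\ \le\ A_K(0)\,\psi(16\varepsilon^2t^2)
\ <\ A_L(0)\,\psi(16\varepsilon^2t^2).
$$
Because $r_L'\equiv-4\varepsilon$, the right-hand side is exactly the second term in (3) for $L$. Hence $\big|K|\xi_t^\perp\big|<\big|L|\xi_t^\perp\big|$, and Theorem 1 is proved. ∎

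## 3. The same pair works for lower-dimensional subspaces

**Theorem 3.** *Let $n\ge5$. If $\delta$ and then $\varepsilon$ are small enough, the bodies of Section 2 satisfy $|K|>|L|$, while*
$$|K\cap E|<|L\cap E|\quad\text{and}\quad\big|K|E\big|<\big|L|E\big|$$
*for every linear subspace $E$ with $4\le\dim E\le n-1$.*

*Proof.* Put $m=\dim E+1$, so that $5\le m\le n$. Choose an $m$-dimensional subspace $G$ containing $E$ and $e_1$. For $M=K,L$, the sets $M\cap G$ and $M|G$ both equal the $m$-dimensional body $M'$ with the same profile as $M$. Thus $M\cap E=M'\cap E$ and $M|E=M'|E$, and $E$ is a hyperplane in $G$.

Apply (4) and Steps 2 and 3 to $K'$ and $L'$. The number $n$ is replaced by $m$ everywhere, except in the coefficient $2n-3$ coming from $h$. In these steps, the value of that coefficient was used only to obtain $V(0)>0$. Now $V(0)=(2n-3)-2(m-2)\ge1$, so the argument is unchanged. There are finitely many $m$, so one choice of $\delta$ and $\varepsilon$ serves for all of them. ∎

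Lower-dimensional counterexamples were known for sections alone [1, 9] and for projections alone [5]. The bound $\dim E\ge4$ is optimal. For origin-symmetric convex bodies of revolution, the section inequalities in any one dimension $k\le3$ force $|K|\le|L|$; see [9]. The recent preprint [6] extends this to all origin-symmetric convex bodies.

## 4. Proof of Theorem 2

Let $n\ge2$. We use the following standard fact [11, §2.5]. If $g$ is smooth on $S^{n-1}$ and $\nabla^2g+gI$ is positive definite, then $g$ is the support function of a convex body $L$ whose surface area measure has density $f=\det(\nabla^2g+gI)$. Cauchy's formula then reads
$$\big|L|\xi^\perp\big|=\tfrac12\int_{S^{n-1}}|\langle u,\xi\rangle|\,f(u)\,du.$$
If $g(u)=H(\alpha)$ with $\alpha=u_1$, the chain rule gives
$$\nabla^2g+gI=(H-\alpha H')\,I+H''\,\nabla\alpha\otimes\nabla\alpha,\qquad\|\nabla\alpha\|^2=1-\alpha^2. \tag{5}$$

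### The body $L$

Up to the normalization of $\varepsilon$, this is the body used in [12]. Let $q(\alpha)=(1+\varepsilon\alpha^3)^{1/(n-1)}$, and define $H$ on $[-1,1]$ by
$$H(0)=1,\qquad H'(0)=0,\qquad H''=-\frac{3\varepsilon\alpha}{n-1}\,q^{2-n}.$$
Then $(H-\alpha H')'=-\alpha H''=q'$, so $H-\alpha H'=q$. As $\varepsilon\to0$, we have $H\to1$ in $C^2[-1,1]$. Fix $\varepsilon>0$ so small that (5) is positive definite and
$$H\ge\tfrac12,\qquad|H'|\le\tfrac14. \tag{6}$$
Then $H(u_1)$ is the support function of a convex body of revolution $L\supset\frac12B^n$, with
$$f=q^{n-2}\big(q+(1-\alpha^2)H''\big)=1+\varepsilon\Big(\alpha^3-\frac{3\alpha(1-\alpha^2)}{n-1}\Big).$$

The function $f-1$ is odd and not identically zero. Consequently $L$ has no center of symmetry, all its hyperplane projections have volume $\kappa_{n-1}$, and its surface area equals that of $B^n$. Since $L$ is not a ball, the isoperimetric inequality gives $|L|<\kappa_n$.

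### Sections of $L$

By rotational symmetry, it suffices to consider $\xi=(s,c,0,\dots,0)$ with $c\ge0$ and $s^2+c^2=1$. Let $R$ be the rotation of the $(e_1,e_2)$-plane with $Re_2=\xi$. We claim that
$$c\,R(L\cap e_2^\perp)\subset L\cap\xi^\perp. \tag{7}$$

Let $p\in L\cap e_2^\perp$ and $u\in S^{n-1}$. Write $u=aR\omega+b\xi$, where $\omega\in e_2^\perp$ is a unit vector, $a\ge0$ and $a^2+b^2=1$. Then $u_1=ca\,\omega_1+sb$, and $|sb|\le1-ca$ by the Cauchy–Schwarz inequality. Hence $|u_1-\omega_1|\le2(1-ca)$, and (6) gives
$$H(u_1)\ \ge\ H(\omega_1)-\tfrac12(1-ca)\ \ge\ ca\,H(\omega_1)\ \ge\ ca\,\langle p,\omega\rangle=\langle cRp,u\rangle .$$
This proves (7).

The body $L$ is symmetric in the hyperplane $e_2^\perp$, so $L\cap e_2^\perp=L|e_2^\perp$ has volume $\kappa_{n-1}$. From (7) and $L\supset\frac12B^n$ we obtain
$$|L\cap\xi^\perp|\ge\kappa_{n-1}\max\{c,\tfrac12\}^{n-1}. \tag{8}$$

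### The ball $K$

Choose $\rho\in(0,1)$ with $\rho^n\kappa_n>|L|$. Then choose $\tau\in(0,\rho)$ so close to $\rho$ that $\tau^2+4(\rho^2-\tau^2)<1$, and put $K=\tau e_1+\rho B^n$.

The origin is interior to $K$, we have $|K|>|L|$, and every hyperplane projection of $K$ has volume $\rho^{n-1}\kappa_{n-1}<\kappa_{n-1}$. Finally, $K\cap\xi^\perp$ is a ball of squared radius
$$\rho^2-\tau^2s^2=\tau^2c^2+(\rho^2-\tau^2)\le\big(\tau^2+4(\rho^2-\tau^2)\big)\max\{c,\tfrac12\}^2<\max\{c,\tfrac12\}^2 .$$
By (8), $|K\cap\xi^\perp|<|L\cap\xi^\perp|$. This proves Theorem 2. ∎
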